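\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\APHL}{\textbf{(APHL)}}
\newcommand{\APSHL}{\textbf{(APSHL)}}
\newcommand{\BFQ}{\mathbf{Q}}
\newcommand{\RA}{\mathbf{A}}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\hh}{\mathbf{h}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
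\theoremstyle{definition}
\newtheorem*{hypothesis}{Hypothesis (H)}
\numberwithin{equation}{section}

\title[Rational rotations and arithmetic purity]{Rational rotations and arithmetic purity of the Hardy-Littlewood property for affine quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Cao and Huang: an affine quadric $q(x_1,\dots,x_n)=m$ keeps the Hardy-Littlewood property when a closed subset of codimension at least two is removed. All primes beyond the range of effective equidistribution are handled by one double counting argument, in which integral points are moved by rational rotations. For $n=3$ the form $q$ need no longer be anisotropic. In a final section we also recover the rate of decay in their geometric sieve.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The purity question for Hardy-Littlewood varieties}
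Let $X\subset\BA^n_\BQ$ be a smooth geometrically integral quasi-affine variety, equipped with a gauge form and a normalised Tamagawa measure $\mu=\mu_\infty\times\mu_f$ on $X(\RA)$. Fix a euclidean norm $\|\cdot\|$ on $\BR^n$. For a connected component $B_\infty$ of $X(\BR)$ and a compact open set $B_f\subset X(\RA_f)$, put
$$B_\infty(T):=\{\xx\in B_\infty:\|\xx\|\leqslant T\},\qquad N(B_\infty\times B_f;T):=\#\bigl(X(\BQ)\cap(B_\infty(T)\times B_f)\bigr).$$
Let $\delta:X(\RA)\to\BR_{\geqslant0}$ be locally constant and not identically zero. Following Borovoi and Rudnick \cite{BR}, one calls $X$ \emph{Hardy-Littlewood with density $\delta$} if, for all such $B_\infty$ and $B_f$, one has $\mu_\infty(B_\infty(T))\to\infty$ and
\begin{equation}\label{eq:HL}
N(B_\infty\times B_f;T)\sim\int_{B_\infty(T)\times B_f}\delta\,\mathrm{d}\mu,\qquad T\to\infty.
\end{equation}
If the right side vanishes identically, this means that the left side does too. When $\delta\equiv1$, the variety is \emph{strongly} Hardy-Littlewood.

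Wittenberg \cite[Question 2.11]{Wit} asked whether strong approximation survives the removal of a closed subset of codimension at least two. Cao and Huang \cite{CH} put the same question for \eqref{eq:HL}. In their terminology, $X$ satisfies \emph{arithmetic purity of the Hardy-Littlewood property}, or \APHL, if the complement of every such subset is Hardy-Littlewood for the restricted gauge form and density. They write \APSHL\ when moreover $\delta\equiv 1$.

\subsection{Results}
Let $q\in\BZ[x_1,\dots,x_n]$ be a quadratic form and $m$ a non-zero integer. We consider
$$\CQ:=(q(\xx)=m)\subset\BA^n_\BZ,\qquad \BFQ:=\CQ\times_\BZ\BQ,$$
always under the following assumption.

\begin{hypothesis}
We have $n\geqslant3$, the form $q$ is non-degenerate and indefinite, and $\BFQ(\BQ)\neq\varnothing$. If $n=3$, then $-m\det q$ is not a square.
\end{hypothesis}

By \cite{BR}, the quadric $\BFQ$ is Hardy-Littlewood with a density $\delta_\BFQ$, which is identically $1$ if $n\geqslant4$. The main theorem is the following.

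\begin{theorem}\label{thm:main}
Assume \textup{(H)}. If $n\geqslant4$, then $\BFQ$ satisfies \APSHL. If $n=3$, then $\BFQ$ satisfies \APHL\ with density $\delta_\BFQ$.
\end{theorem}

This is \cite[Theorems 1.4 \& 1.5]{CH}, except that for $n=3$ Cao and Huang also assume $q$ to be anisotropic over $\BQ$. They ask in \cite[\S1.5]{CH} whether that assumption can be removed. It is present as well in the non-archimedean analogue due to Cao, Huang and Zhang \cite{CHZ}.

The theorem rests on a geometric sieve. Let $Z\subset\BFQ$ be a non-empty closed subset of codimension $c\geqslant2$, and let $\CZ$ be its closure in $\CQ$. Put
$$V(T;N_1,N_2):=\#\{\xx\in\CQ(\BZ):\|\xx\|\leqslant T,\ \xx\bmod p\in\CZ(\BF_p)\text{ for some }p\in[N_1,N_2]\}.$$

\begin{theorem}\label{thm:sieve}
Assume \textup{(H)}. Then
$\displaystyle\lim_{M\to\infty}\limsup_{T\to\infty}\frac{V(T;M,\infty)}{T^{n-2}}=0$.
\end{theorem}

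No rate is needed for Theorem \ref{thm:main}. We nevertheless prove the rate obtained in \cite[Theorem 1.6]{CH}, again without anisotropy.

\begin{theorem}\label{thm:rate}
Assume \textup{(H)}. Uniformly for $M,T\geqslant2$,
$$V(T;M,\infty)\ll T^{n-2}\left(\frac1{M^{c-1}\log M}+\frac1{\sqrt{\log T}}\right).$$
\end{theorem}

\subsection{Earlier work and the strategy of proof}
The geometric sieve for affine space is due to Ekedahl \cite{Eke}, and was developed by Poonen \cite{Poo} and Bhargava \cite{Bha}. Browning and Heath-Brown \cite{BHB} proved a version for projective quadrics of rank at least five.

For affine quadrics, the proof in \cite{CH}, whose strategy is followed in \cite{CHZ}, has three ranges of primes. Those up to a small power $T^\alpha$ are covered by the equidistribution theorem of Browning and Gorodnik \cite{BG}. Those between $T^\alpha$ and $T$ require lattice reduction and uniform bounds for integral points on quadrics, with separate arguments for $n=3$ and $n\geqslant4$. Those beyond $T$ require Bhargava's sieve and a half-dimensional sieve.

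We treat the first range in the same way, and replace the other two by a single argument. As in \cite[\S4.3]{CH}, we write the quadric as a family of circles $w\overline w=F(\yy)$, with $w$ in an imaginary quadratic order. Ekedahl's elimination shows that, on almost every circle, the points reducing into $\CZ$ modulo some $p\geqslant T^\alpha$ occupy boundedly many residue classes. Call these points bad.

We do not estimate the number of points in such a class. Instead, whenever $w$ has a small prime factor $\lambda$, we rotate it to $w\overline\lambda/\lambda$, an integral point on the same circle. For any fixed $k$, most points admit at least $k$ such rotations. On the other hand, a given point is reached from only boundedly many bad points, because distinct small rotations remain distinct modulo a large prime. So the bad points have upper density $O(1/k)$.

That most points have many small prime factors is Tur\'an's variance argument \cite{Tur}, and using these factors to gain multiplicity is a familiar device, found for instance in K\'atai \cite{Kat}. To our knowledge, its use through rotations in a geometric sieve is new.

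\subsection{Structure of the paper}
Section \ref{se:HL} recalls two counting theorems and reduces Theorem \ref{thm:main} to Theorem \ref{thm:sieve}. Section \ref{se:sieve} proves Theorem \ref{thm:sieve}, which completes the proof of the main theorem. Section \ref{se:rate} serves only for Theorem \ref{thm:rate}. No result of \cite{CH} is used.

\subsection{Notation and conventions}
The letters $p$ and $\ell$ denote primes, and $|\cdot|$ is the maximum norm on vectors. We write $\det q$ for the determinant of the symmetric matrix $A$ with $q(\xx)=\xx^tA\xx$, and $\langle\xx,\zz\rangle:=q(\xx+\zz)-q(\xx)-q(\zz)$. A prime $p$ is \emph{good} for $\CQ$ if it is odd and both $m$ and $\det q$ are $p$-adic units. We use the standard estimates $\#\CQ(\BF_p)\asymp p^{n-1}$ for good $p$, and $\#\CZ(\BF_p)\ll p^{n-1-c}$. Implied constants may depend on $\CQ$, $Z$ and $\|\cdot\|$, and on the exponents $\alpha$ and $\varepsilon$ where these occur.

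\section{Equidistribution and the deduction of \APHL}\label{se:HL}

We state our two inputs in \S\ref{se:inputs}. In \S\ref{se:deduction} we prove Theorem \ref{thm:main}, admitting Theorem \ref{thm:sieve}.

\subsection{Counting integral points on affine quadrics}\label{se:inputs}
The gauge form $\mathrm{d}x_1\wedge\dots\wedge\mathrm{d}x_n/\mathrm{d}q$ defines measures $\mu_\infty$ on $\BFQ(\BR)$ and $\mu_p$ on $\BFQ(\BQ_p)$. The finite part of the normalised Tamagawa measure is $\mu_f=\prod_p\mu_p$, the primes being taken in increasing order (cf.\ \cite[\S1.6]{BR}). For good $p$, every fibre of $\CQ(\BZ_p)\to\CQ(\BF_p)$ has measure $p^{1-n}$. For each component $B_\infty$ of $\BFQ(\BR)$ and large $T$, one has $\mu_\infty(B_\infty(T))\asymp T^{n-2}$.

\begin{theorem}[{\cite[Theorems 5.3 \& 5.4, \S6.4]{BR}}]\label{thm:BR}
Under \textup{(H)}, the quadric $\BFQ$ is Hardy-Littlewood. Its density $\delta_\BFQ$ equals $1$ if $n\geqslant4$. If $n=3$, it takes values in $\{0,2\}$ and equals $2$ at every rational point.
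\end{theorem}

\begin{theorem}[{\cite[Theorem 2.1, Remark 2.4, Corollaries 2.5 \& 2.6]{BG}}]\label{thm:BG}
Under \textup{(H)}, there exist $\sigma>0$ and $0<\beta<1$ with the following property. Uniformly for $T\geqslant1$, for $d\geqslant1$ a product of distinct good primes, and for $\xi\in\CQ(\BZ/d)$,
\begin{equation}\label{eq:BG}
\#\{\xx\in\CQ(\BZ):\|\xx\|\leqslant T,\ \xx\equiv\xi\bmod d\}\ll\frac{T^{n-2}}{\#\CQ(\BZ/d)}+d^\sigma T^{n-2-\beta}.
\end{equation}
\end{theorem}

More precisely, Browning and Gorodnik prove \eqref{eq:HL} for the class of $\xi$ in $\CQ(\widehat\BZ)$, with error $O(d^\sigma T^{n-2-\beta})$. This class has measure $\mu_f(\CQ(\widehat\BZ))/\#\CQ(\BZ/d)$, and $\delta_\BFQ\leqslant2$, which gives \eqref{eq:BG}. The choice of norm is immaterial for this upper bound.

\subsection{Proof of Theorem \ref{thm:main}}\label{se:deduction}
This is the usual passage from finitely many local conditions to infinitely many (cf.\ \cite[Lemma 20]{PS}, \cite[\S3.1]{CH}). Let $U:=\BFQ\setminus Z$ and $\CU:=\CQ\setminus\CZ$. For good $p$,
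$$\frac{\mu_p(\CU(\BZ_p))}{\mu_p(\CQ(\BZ_p))}=1-\frac{\#\CZ(\BF_p)}{\#\CQ(\BF_p)}=1+O(p^{-2}).$$
Hence the product defining the normalised Tamagawa measure of $U$ converges. This measure is the restriction of $\mu$, and it is positive on non-empty open subsets of $U(\RA)$. Rational points are Zariski dense in $\BFQ$, so $\delta_\BFQ$ does not vanish identically on $U(\RA)$.

The real algebraic set $Z(\BR)$ has codimension at least two in $\BFQ(\BR)$. So it has measure zero, and the components of $U(\BR)$ are the sets $B_\infty\setminus Z(\BR)$, with $B_\infty$ a component of $\BFQ(\BR)$. Fix $B_\infty$. On $B_\infty\times\BFQ(\RA_f)$ the density $\delta_\BFQ$ depends only on the second coordinate.

A compact open subset of $U(\RA_f)$ has the form $B_f=B_S\times\prod_{p\notin S}\CU(\BZ_p)$, where $S$ is a finite set of primes and $B_S\subset\prod_{p\in S}U(\BQ_p)$ is compact and open. For $M$ larger than all primes of $S$, the sets
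$$B_f^M:=B_S\times\prod_{p\notin S,\ p<M}\CU(\BZ_p)\times\prod_{p\geqslant M}\CQ(\BZ_p)$$
are compact and open in $\BFQ(\RA_f)$, and they decrease to $B_f$.

Choose an integer $e\geqslant1$, composed of primes of $S$, with $eB_S\subset\prod_{p\in S}\BZ_p^n$. If $\xx$ is a rational point in $B_f^M\setminus B_f$, then $e\xx$ is an integral point of the quadric $q=e^2m$, and it reduces into the closure of $eZ$ modulo some $p\geqslant M$. This quadric satisfies (H). Writing $V_e$ for the counting function attached to it and to $eZ$, we get
$$0\leqslant N(B_\infty\times B_f^M;T)-N(B_\infty\times B_f;T)\leqslant V_e(eT;M,\infty).$$
Divide by $\mu_\infty(B_\infty(T))$, let $T\to\infty$, and then let $M\to\infty$. Theorems \ref{thm:BR} and \ref{thm:sieve} give
$$\lim_{T\to\infty}\frac{N(B_\infty\times B_f;T)}{\mu_\infty(B_\infty(T))}=\lim_{M\to\infty}\int_{B_f^M}\delta_\BFQ\,\mathrm{d}\mu_f=\int_{B_f}\delta_\BFQ\,\mathrm{d}\mu_f.$$
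If the last integral is positive, this is \eqref{eq:HL} for $U$. If it is zero, the locally constant function $\delta_\BFQ$ vanishes on $B_\infty\times B_f$. That set then contains no rational point, so both sides of \eqref{eq:HL} vanish. \qed

\section{The geometric sieve by rational rotations}\label{se:sieve}

We dispose of the small primes in \S\ref{se:small} and choose coordinates in \S\ref{se:circles}. The rotation argument is in \S\ref{se:large}.

\subsection{Small primes}\label{se:small}
This step is the same as in \cite[\S4.1]{CH}.

\begin{proposition}\label{prop:small}
Let $\alpha_0:=\beta/(2\sigma+2n)$. Uniformly for $M,T\geqslant2$,
$$V(T;M,T^{\alpha_0})\ll\frac{T^{n-2}}{M^{c-1}\log M}+T^{n-2-\beta/2}.$$
\end{proposition}

\begin{proof}
For bounded $M$, use \eqref{eq:BG} with $d=1$. We may therefore assume that all $p\geqslant M$ are good. Summing \eqref{eq:BG} over $d=p$ and $\xi\in\CZ(\BF_p)$ gives
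$$V(T;M,T^{\alpha_0})\ll\sum_{M\leqslant p\leqslant T^{\alpha_0}}\left(\frac{T^{n-2}}{p^c}+p^{\sigma+n-1}T^{n-2-\beta}\right).$$
The claim follows, as $\sum_{p\geqslant M}p^{-c}\ll M^{1-c}/\log M$.
\end{proof}

\subsection{Fibrations into circles}\label{se:circles}
By \emph{adapted coordinates} we mean $n$ independent linear forms $u,v,y_1,\dots,y_{n-2}$ in $\xx$, with integer coefficients, which have the following two properties.
\begin{enumerate}[label=(\alph*)]
\item A non-zero constant multiple of $q-m$ equals $u^2+av^2-F(\yy)$, where $F(\yy)=b_0+\sum_{i=1}^{n-2}b_iy_i^2$, the numbers $a,b_0,\dots,b_{n-2}$ are non-zero integers, and $a>0$.
\item There are non-zero integral polynomials $g(\yy)$, $f_1(u,\yy)$ and $f_2(v,\yy)$ vanishing on $Z$, such that the leading coefficients of $f_1$ in $u$ and of $f_2$ in $v$ are constants.
\end{enumerate}
Rotations fix the points with $u=v=0$. We avoid these points by using several systems of coordinates.

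\begin{lemma}\label{le:coordinates}
There are finitely many systems of adapted coordinates such that, for every sufficiently large $p$, each $\xx\in\CQ(\BZ)$ satisfies $(u,v)\not\equiv(0,0)\bmod p$ in at least one of them.
\end{lemma}

\begin{proof}
The points at infinity of $Z$ form a closed set $Z_\infty\subset\BP^{n-1}$ of dimension at most $n-4$, which is empty if $n=3$. So the planes $W$ through the origin with $\BP(W)\cap Z_\infty=\varnothing$ form a dense Zariski open subset of the Grassmannian. Since $n\geqslant3$, the real planes on which $q$ is definite form a non-empty open set in the real topology. The rational planes with both properties are therefore Zariski dense, and we may choose finitely many of them which together span $\BQ^n$.

For each chosen $W$, take a $q$-orthogonal basis of $\BQ^n$ whose first two vectors span $W$. Rescaling the corresponding coordinates and the equation gives (a). The map $\yy:Z\to\BA^{n-2}$ is the projection along $W$, and it is finite because $\BP(W)\cap Z_\infty=\varnothing$. Hence $u$ and $v$, as functions on $Z$, are integral over $\BQ[\yy]$, which gives $f_1$ and $f_2$. The polynomial $g$ exists because $\dim Z<n-2$.

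The forms $u,v$ span $\{\langle\zz,\cdot\rangle:\zz\in W\}$. Taken over all chosen $W$, they span the dual of $\BQ^n$, and hence the dual of $\BF_p^n$ for large $p$. Finally, $\xx\not\equiv\mathbf 0\bmod p$ when $p\nmid m$.
\end{proof}

Fix one of these systems, and put $\CO:=\BZ[\sqrt{-a}]$ and $w:=u+v\sqrt{-a}$. The coordinates embed $\CQ(\BZ)$ into the integral points of
$$\CQ':\quad w\overline w=F(\yy).$$
This quadric again satisfies (H). Its good primes are those not dividing $2ab_0\cdots b_{n-2}$. For a suitable constant $C$, the points with $\|\xx\|\leqslant T$ are sent into
$$X(T):=\{(w,\yy)\in\CO\times\BZ^{n-2}:w\overline w=F(\yy),\ |\yy|\leqslant CT\}.$$
On $X(T)$ we have $u,v\ll T$, so $\#X(T)\ll T^{n-2}$ by \eqref{eq:BG}.

Call $(w,\yy)\in X(T)$ \emph{$p$-bad} if
$$g(\yy)\neq0,\qquad w\notin p\CO,\qquad g(\yy)\equiv f_1(u,\yy)\equiv f_2(v,\yy)\equiv0\bmod p.$$
For fixed $\alpha>0$, let $E_\alpha(T)$ be the set of points that are $p$-bad for some $p\geqslant T^\alpha$.

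The equation $g(\yy)=0$ has $O(T^{n-3})$ solutions with $|\yy|\leqslant CT$. By the divisor bound, each of them carries $O(T^\varepsilon)$ points of $X(T)$. Since $g,f_1,f_2$ vanish on $\CZ$, Lemma \ref{le:coordinates} gives, for large $T$,
\begin{equation}\label{eq:VE}
V(T;T^\alpha,\infty)\leqslant\sum_{\text{systems}}\#E_\alpha(T)+O(T^{n-3+\varepsilon}).
\end{equation}

\begin{lemma}\label{le:classes}
Let $T$ be large in terms of $\alpha$. For each $\yy$, there are $O(1)$ pairs $(p,\,w\bmod p\CO)$ such that $p\geqslant T^\alpha$ and $(w,\yy)$ is $p$-bad.
\end{lemma}

\begin{proof}
The non-zero integer $g(\yy)\ll T^{\deg g}$ has $O(1)$ prime factors $p\geqslant T^\alpha$. None of them divides the leading coefficients in (b). So each allows at most $\deg f_1$ residues for $u$, and at most $\deg f_2$ for $v$.
\end{proof}

For $\ell$ good for $\CQ'$, let $\varrho(\ell)$ be the number of zeros of $F$ in $\BF_\ell^{n-2}$. The classical formulas for quadrics over finite fields \cite[Theorems 6.26 \& 6.27]{LN} give
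\begin{equation}\label{eq:rho}
\varrho(\ell)=1+\Bigl(\frac{-b_0b_1}{\ell}\Bigr)\quad\text{if }n=3,\qquad|\varrho(\ell)-\ell^{n-3}|\leqslant\ell^{n-4}\quad\text{if }n\geqslant4.
\end{equation}

\subsection{Large primes}\label{se:large}

\begin{proposition}\label{prop:large}
For every $\alpha>0$, we have $V(T;T^\alpha,\infty)=o(T^{n-2})$ as $T\to\infty$.
\end{proposition}

\begin{proof}
By \eqref{eq:VE}, it suffices to show that $\#E_\alpha(T)=o(T^{n-2})$ for each system. Fix an integer $k\geqslant1$. We take $T$ large in terms of $k$, but no implied constant below depends on $k$.

\smallskip
\textbf{Step I. Most points admit $k$ rotations.}
Let $\CL$ be the set of primes $\ell$, good for $\CQ'$, such that $-b_0b_1$ is a square modulo $\ell$ and $\ell=\lambda_\ell\overline{\lambda_\ell}$ for some $\lambda_\ell\in\CO$. We fix one $\lambda_\ell$ for each $\ell$. Up to finitely many exceptions, these are the primes that split completely in $H(\sqrt{-b_0b_1})$, where $H$ is the ring class field of $\CO$ \cite[Theorem 9.4]{Cox}. Hence $\sum_{\ell\in\CL}1/\ell=\infty$.

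For $\ell\in\CL$, the group $\lambda_\ell\CO/\ell\CO$ has $\ell$ elements, all of norm zero modulo $\ell$. By \eqref{eq:rho}, the proportion of points of $\CQ'(\BF_\ell)$ with $\lambda_\ell\mid w$ is therefore
$$\theta_\ell:=\frac{\ell\varrho(\ell)}{\#\CQ'(\BF_\ell)}\gg\frac1\ell.$$
So we can choose a finite set $\CL_k\subset\CL$ with $\Theta:=\sum_{\ell\in\CL_k}\theta_\ell\geqslant2k$. Put
$$d:=\prod_{\ell\in\CL_k}\ell,\qquad\nu(w):=\#\{\ell\in\CL_k:\lambda_\ell\mid w\}.$$
The function $\nu$ depends only on $w$ modulo $d$. On $\CQ'(\BZ/d)=\prod_{\ell\mid d}\CQ'(\BF_\ell)$, with the uniform measure, it is a sum of independent indicator functions. Its mean is $\Theta$ and its variance is at most $\Theta$. By Chebyshev's inequality, the proportion of classes with $\nu<k$ is at most $4/\Theta\leqslant2/k$. Summing \eqref{eq:BG} for $\CQ'$ over these classes, with $d$ fixed and $T$ large, we obtain
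\begin{equation}\label{eq:few}
\#\{(w,\yy)\in X(T):\nu(w)<k\}\ll T^{n-2}/k.
\end{equation}

\smallskip
\textbf{Step II. Double counting.}
Consider the triples $(w,\yy,\ell)$ with $(w,\yy)\in E_\alpha(T)$, $\ell\in\CL_k$ and $\lambda_\ell\mid w$. Define
$$\Phi(w,\yy,\ell):=\bigl(w\overline{\lambda_\ell}/\lambda_\ell,\ \yy\bigr).$$
The first coordinate lies in $\CO$ and has the same norm as $w$, so $\Phi$ takes values in $X(T)$. We claim that each fibre of $\Phi$ has $O(1)$ elements.

Label each triple with a pair $(p,\,w\bmod p\CO)$, where $p\geqslant T^\alpha$ is a prime for which $(w,\yy)$ is $p$-bad. On a fibre $\yy$ is constant, so only $O(1)$ labels occur there, by Lemma \ref{le:classes}. It is thus enough to show that no label is repeated on a fibre.

Suppose that two distinct triples $(w_1,\yy,\ell_1)$ and $(w_2,\yy,\ell_2)$ have the same image and the same label. Write $\lambda_i:=\lambda_{\ell_i}$. Equality of the images gives $\ell_1\neq\ell_2$ and $w_1\overline{\lambda_1}\lambda_2=w_2\lambda_1\overline{\lambda_2}$. Since $w_1\equiv w_2\bmod p\CO$, it follows that
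$$w_1\Delta\in p\CO,\qquad\text{where }\Delta:=\overline{\lambda_1}\lambda_2-\lambda_1\overline{\lambda_2}.$$
Here $\Delta\neq0$, for otherwise $\overline{\lambda_1}\lambda_2$ would be a rational integer with square $\ell_1\ell_2$. So $\Delta\overline\Delta$ is a positive integer, bounded in terms of $\CL_k$. For large $T$ it is less than $T^\alpha$, and hence prime to $p$. This forces $w_1\in p\CO$, contrary to the definition of $p$-bad. The claim is proved.

Counting the triples, we conclude that
$$k\cdot\#\{(w,\yy)\in E_\alpha(T):\nu(w)\geqslant k\}\leqslant\sum_{(w,\yy)\in E_\alpha(T)}\nu(w)\ll\#X(T)\ll T^{n-2}.$$
Together with \eqref{eq:few}, this gives $\limsup_{T\to\infty}\#E_\alpha(T)/T^{n-2}\ll1/k$. As $k$ is arbitrary, the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sieve}}
We have $V(T;M,\infty)\leqslant V(T;M,T^{\alpha_0})+V(T;T^{\alpha_0},\infty)$. By Propositions \ref{prop:small} and \ref{prop:large},
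$$\limsup_{T\to\infty}\frac{V(T;M,\infty)}{T^{n-2}}\ll\frac1{M^{c-1}\log M}.$$
This proves Theorem \ref{thm:sieve}, and with it Theorem \ref{thm:main}. \qed

\section{The rate of decay in the geometric sieve}\label{se:rate}

To obtain the factor $(\log T)^{-1/2}$, we split the large primes at $T$, as Cao and Huang do. Both parts admit short treatments, valid for all $n\geqslant3$. These are given in \S\ref{se:middle} and \S\ref{se:beyond}.

\subsection{Primes up to $T$}\label{se:middle}
We slice each residue class by parallel hyperplanes, following \cite[\S5]{BG} and \cite[\S4.2]{CH}. The additional observation is that the normal vector supplied by Minkowski's theorem is never isotropic. This is why $q$ need not be anisotropic. On each slice we use the following bound.

\begin{theorem}[{\cite[Theorem 1.11]{BG}}]\label{thm:uniform}
Let $G\in\BZ[t_1,\dots,t_L]$ have degree two and be irreducible over $\BQ$, with quadratic part of rank at least two. For $R\geqslant1$, it has $O(R^{L-2+\varepsilon})$ integral zeros in $[-R,R]^L$, where the implied constant depends only on $L$ and $\varepsilon$.
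\end{theorem}

\begin{proposition}\label{prop:middle}
For every $\alpha>0$ and large $T$, we have $V(T;T^\alpha,T)\ll T^{n-2}/\log T$.
\end{proposition}

\begin{proof}
Let $p\leqslant T$ be good, and let $\xx_0\in\CQ(\BZ)$ with $\|\xx_0\|\leqslant T$. The points of $\CQ(\BZ)$ of norm at most $T$ that are congruent to $\xx_0$ modulo $p$ have the form $\xx_0+p\zz$, where $\zz\in\BZ^n$ and
\begin{equation}\label{eq:z}
\|\zz\|\leqslant2T/p,\qquad\langle\xx_0,\zz\rangle+pq(\zz)=0.
\end{equation}

The lattice $\BZ\xx_0+p\BZ^n$ has index $p^{n-1}$ in $\BZ^n$. By Minkowski's theorem it contains a vector $\hh\neq\mathbf 0$ with $|\hh|\leqslant p^{1-1/n}$. As $|\hh|<p$, we have $\hh\equiv t\xx_0\bmod p$ with $p\nmid t$. Thus $q(\hh)\equiv t^2m\not\equiv0\bmod p$, and in particular $q(\hh)\neq0$. By \eqref{eq:z}, the integer $\langle\hh,\zz\rangle$ is a multiple of $p$ of size $O(Tp^{-1/n})$. So it takes $O(1+Tp^{-1-1/n})$ values.

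Fix one value, use it to eliminate a coordinate of $\zz$ from the equation in \eqref{eq:z}, and clear denominators. We get a polynomial $G$ in $n-1$ variables. Its quadratic part is a multiple of $q|_{\hh^\perp}$, which has rank $n-1$ because $q(\hh)\neq0$. Hence $G$ is irreducible if $n\geqslant4$.

If $n=3$, a linear factor of $G$ over $\BQ$ would give a rational line $\xx_1+\BQ\mathbf r$ on $\BFQ$. Then $q(\mathbf r)=\langle\xx_1,\mathbf r\rangle=0$, so the binary form $q|_{\xx_1^\perp}$ would be isotropic. Its determinant is $m\det q$ up to squares, so this contradicts (H). Thus $G$ is irreducible over $\BQ$ in all cases, and Theorem \ref{thm:uniform} leaves $O((T/p)^{n-3+\varepsilon})$ vectors $\zz$ on each slice.

We sum over the $O(p^{n-3})$ classes in $\CZ(\BF_p)$ and over $p$, taking $\varepsilon=\min(\frac12,\frac\alpha{2n})$:
\begin{align*}
V(T;T^\alpha,T)&\ll\sum_{T^\alpha\leqslant p\leqslant T}p^{n-3}\Bigl(\frac Tp\Bigr)^{n-3+\varepsilon}\Bigl(1+\frac T{p^{1+1/n}}\Bigr)\\
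&\ll T^{n-3+\varepsilon}\sum_{p\leqslant T}p^{-\varepsilon}+T^{n-2+\varepsilon-\alpha/n}\ll\frac{T^{n-2}}{\log T}.\qedhere
\end{align*}
\end{proof}

\subsection{Primes beyond $T$}\label{se:beyond}
As in \cite[\S4.3]{CH}, it is enough to count the circles that carry an integral point. We do so by sieving modulo squares of primes, an idea of Serre \cite{Ser}. This takes the place of \cite[\S5]{CH}.

We use the standard upper bound sieve in the following form (cf.\ \cite[Fundamental Lemma 6.3]{IK}). Let $\CP$ be a set of odd primes, let $(A_\ell)_{\ell\in\CP}$ be subsets of a finite set $A$, and let $0\leqslant\eta(\ell)\leqslant2/\ell$ and $\Lambda>0$. For $d\geqslant1$ a product of distinct primes of $\CP$, write $\#\bigcap_{\ell\mid d}A_\ell=\Lambda\prod_{\ell\mid d}\eta(\ell)+r_d$, the empty intersection being $A$. Then, for $D\geqslant2$,
\begin{equation}\label{eq:Brun}
\#\Bigl(A\setminus\bigcup_{\ell\in\CP}A_\ell\Bigr)\ll\Lambda\exp\Bigl(-\sum_{\ell\in\CP,\ \ell<D}\eta(\ell)\Bigr)+\sum_{d<D}|r_d|.
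\end{equation}

\begin{proposition}\label{prop:beyond}
For large $T$, we have $V(T;T,\infty)\ll T^{n-2}/\sqrt{\log T}$.
\end{proposition}

\begin{proof}
By \eqref{eq:VE}, it suffices to bound $\#E_1(T)$. A class modulo $p\geqslant T$ contains $O(1)$ elements $w$ with $u,v\ll T$. So, by Lemma \ref{le:classes}, each $\yy$ carries $O(1)$ points of $E_1(T)$. It remains to count the $\yy$ in $A:=\BZ^{n-2}\cap[-CT,CT]^{n-2}$ for which $F(\yy)$ has the form $u^2+av^2$.

Let $\CP$ be the set of primes $\ell$, good for $\CQ'$, with $(\frac{-a}\ell)=-1$. If such a prime divides $u^2+av^2$, it divides both $u$ and $v$. So the $\yy$ in question avoid all the sets
$$A_\ell:=\{\yy\in A:\ell\mid F(\yy),\ \ell^2\nmid F(\yy)\},\qquad\ell\in\CP.$$
The zeros of $F$ modulo $\ell$ are non-singular. Hence $A_\ell$ is defined by a set of classes modulo $\ell^2$ of density
$$\eta(\ell)=\varrho(\ell)\ell^{2-n}(1-1/\ell)\leqslant2/\ell.$$
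Take $\Lambda=(2CT)^{n-2}$ and $D=T^{1/4}$. Counting in classes modulo $d^2$ gives $r_d\ll d^2T^{n-3}$ for $d<D$, so that $\sum_{d<D}|r_d|\ll T^{n-9/4}$. By \eqref{eq:Brun}, it is now enough to prove that
$$\sum_{\ell\in\CP,\ \ell<D}\eta(\ell)\geqslant\tfrac12\log\log D-O(1).$$
For $n\geqslant4$, this follows from \eqref{eq:rho} and Mertens' theorem in arithmetic progressions. For $n=3$, the sum is
$$\sum_{2<\ell<D}\frac1{2\ell}\left(1+\Bigl(\frac{-b_0b_1}\ell\Bigr)-\Bigl(\frac{-a}\ell\Bigr)-\Bigl(\frac{ab_0b_1}\ell\Bigr)\right)+O(1).$$
The first symbol contributes at least $-O(1)$. The other two contribute $O(1)$, since $-a$ is negative and $ab_0b_1$, which equals $-m\det q$ up to squares, is not a square.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rate}}
We may assume that $T$ is large. We have
$$V(T;M,\infty)\leqslant V(T;M,T^{\alpha_0})+V(T;T^{\alpha_0},T)+V(T;T,\infty),$$
and Propositions \ref{prop:small}, \ref{prop:middle} and \ref{prop:beyond} bound the three terms as required. \qed

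\end{document}
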